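# A short proof of the extended Laplace principle for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckstein extended the Laplace principle for the empirical measure of a Markov chain from relative entropy to general convex costs. We give a short, self-contained proof of both of his bounds, under his hypotheses and for slightly larger classes of test functions. The upper bound is the expectation of one deterministic inequality. The lower bound comes from one explicit controlled process. Both use the same elementary martingale estimate. The proof needs no dynamic programming, measurable selection, ergodic theorem, or compactness for laws of random measures.

## 1. The theorem

Let $E$ be a Polish space and $\mathcal P(E)$ its Borel probability measures, with the weak topology. Write $\lambda f=\int f\,d\lambda$. A *kernel* is a Borel map $q:E\to\mathcal P(E)$. We write $qf(x)=\int f\,dq(x)$, and $q^j$ for the $j$-step kernel. The measure $\lambda(dx)\,q(x,dy)$ is denoted by $\lambda\otimes q$ and its second marginal by $\lambda q$. The marginals of $\gamma\in\mathcal P(E^2)$ are $\gamma_1,\gamma_2$.

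Fix an initial law $\pi_0$, a kernel $\pi$, and a Borel function $\beta:\mathcal P(E)^2\to[-b,\infty]$, where $0\le b<\infty$, such that $\beta(\lambda,\lambda)=0$ for all $\lambda$.

Given $\mu\in\mathcal P(E^n)$, let $(X_1,\dots,X_n)$ have law $\mu$. Let $K_0$ be the law of $X_1$, and let $K_i$ be a regular conditional law of $X_{i+1}$ given $X_1,\dots,X_i$. The empirical measure and the *cost* of $\mu$ are
$$
L_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad
\beta_n(\mu)=\beta(K_0,\pi_0)+\sum_{i=1}^{n-1}\mathbb E\,\beta(K_i,\pi(X_i)).
$$
With the convention $\infty-\infty=-\infty$, put
$$
\rho_n(f)=\sup_{\mu\in\mathcal P(E^n)}\{\mu f-\beta_n(\mu)\},\qquad
\rho^\theta(f)=\sup_{\lambda\in\mathcal P(E)}\{\lambda f-\beta(\lambda,\theta)\}.
$$
Every $\gamma\in\mathcal P(E^2)$ can be written as $\gamma_1\otimes q$, with $q$ unique $\gamma_1$-a.e. Define
$$
J(\gamma)=\int\beta(q(x),\pi(x))\,\gamma_1(dx),\qquad
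I(\nu)=\inf_{q:\,\nu q=\nu}J(\nu\otimes q).
$$
For a function $F$ on $\mathcal P(E)$, the quantities to be compared are
$$
V_n=\frac1n\rho_n(nF\circ L_n)=\sup_{\mu\in\mathcal P(E^n)}\Big\{\mathbb EF(L_n)-\frac{\beta_n(\mu)}n\Big\}
$$
and
$$
S=\sup_{\nu}\{F(\nu)-I(\nu)\}=\sup_{\gamma:\,\gamma_1=\gamma_2}\{F(\gamma_1)-J(\gamma)\}.
$$

The hypotheses are those of Eckstein [7].

- **(M.1)** There are $l,n_0\in\mathbb N$ such that $\sum_{i\ge l}2^{-i}\pi^i(x)\ll\sum_{j\ge n_0}2^{-j}\pi^j(y)$ for all $x,y\in E$.
- **(M.2)** There is $\mu^*\in\mathcal P(E)$ with $\mu^*\pi=\mu^*$.
- **(B.1)** The map $(\theta,\gamma)\mapsto\beta_2^\theta(\gamma):=\beta(\gamma_1,\theta)+J(\gamma)$ is convex.
- **(B.2)** This map is lower semicontinuous.
- **(B.3)** $\beta(\lambda,\theta)=\infty$ unless $\lambda\ll\theta$.
- **(T)** Either $E$ is compact, or there is a Borel $U:E\to[0,\infty)$ with $\rho^{\pi_0}(U)<\infty$ such that $x\mapsto U(x)-\rho^{\pi(x)}(U)$ is bounded below and has relatively compact sublevel sets.

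Taking $\theta=\gamma_1$ shows that $J$ is convex under (B.1) and lower semicontinuous under (B.2). We use these two hypotheses in no other way.

**Theorem.**

**(a)** *Assume (B.1), (B.2) and (T). If $F:\mathcal P(E)\to[-\infty,\infty)$ is upper semicontinuous and bounded above, then $\limsup_n V_n\le S$.*

**(b)** *Assume (M.1), (M.2), (B.1) and (B.3). If $F$ is lower semicontinuous and bounded, then $\liminf_n V_n\ge S$.*

This contains [7, Theorem 1.1], where $F$ is also assumed bounded in (a) and continuous in (b). Unbounded $F$ in (a) are treated in [7, Corollary 1.2(b)] by a separate argument, which assumes that $I$ has compact sublevel sets.

## 2. Previous work and what is new

When $\beta$ is relative entropy, the theorem is a version of the Donsker–Varadhan large deviation principle [5], in the form given by Dupuis and Ellis [6, Chapter 8]; see also [2, Chapter 6]. That case can also be approached by other methods, such as exponential martingales and subadditivity; see [1, 3, 4]. Those arguments concern exponentially small probabilities and do not cover general $\beta$.

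Lacker [10] introduced general convex costs in the i.i.d. setting. Eckstein [7] proved the Markov case by adapting the method of Dupuis and Ellis. His is the only proof for general $\beta$ that I know of.

The contribution here is a simpler proof, which differs from [7] in three ways.

1. **A deterministic inequality replaces the weak convergence analysis.** For the upper bound, [7, Theorem 2.7] proves tightness of laws on $\mathcal P(E^2)$, applies Skorokhod's representation theorem, and identifies the random limit. We penalize the constraint $\gamma_1=\gamma_2$, which gives inequality (3) below, and then take one expectation.

2. **One explicit process replaces dynamic programming.** To start the chain from $\pi_0$, [7] extracts a subsequence that works for almost every starting point. It then glues controls by a dynamic programming identity, which requires measurable selection and upper semianalytic functions [7, Lemmas 2.1 and 2.2]. We make a single decision at time $l+1$, by testing whether a density is at most $M$. The resulting domination (7) handles the initial law and the unbounded cost together.

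3. **An orthogonality argument replaces the ergodic theory.** The proof in [7] imports an ergodicity lemma [6, Lemma 8.6.2] and uses both the pointwise and the $L^1$ ergodic theorem. We show directly that Poisson's equation is approximately solvable, and then reuse the martingale estimate from the upper bound.

Four ingredients are retained from [6, 7] and proved again below: the pair measure $\Gamma$, its martingale estimate, the telescoping of $U$, and mixing with $\mu^*\otimes\pi$. Penalization is a standard device in optimization. The orthogonality argument adapts F. Riesz's proof of the mean ergodic theorem (see [9, §1.1]). Passing from Poisson's equation to a martingale is the method of Gordin and Lifšic [8].

Beyond basic measure theory and Hilbert space theory, we use two textbook facts about Polish spaces [11, Chapter II, §6].

- **Prokhorov's theorem.** A set of probability measures is relatively compact if and only if it is tight.
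- **Metrizability.** There are continuous functions $f_k:E\to[-1,1]$ such that the following metric induces the weak topology on $\mathcal P(E)$:
$$
D(\lambda,\lambda')=\sum_{k\ge1}2^{-k}|\lambda f_k-\lambda'f_k|.
$$

## 3. The martingale estimate

For any $E$-valued random variables $X_1,\dots,X_{n+1}$, any bounded Borel $g$, and $1\le m\le n$,
$$
\mathbb E\,\Big|\frac1n\sum_{i=m}^n\big(g(X_i)-K_ig\big)\Big|\le\frac{3\|g\|_\infty}{\sqrt n}.\tag{1}
$$
Indeed, the sum equals
$$
g(X_m)-g(X_{n+1})+\sum_{i=m}^n\big(g(X_{i+1})-K_ig\big).
$$
The terms of the last sum are martingale differences, hence orthogonal, and each has second moment at most $\|g\|_\infty^2$. So the whole expression has $L^1$ norm at most $(2+\sqrt n)\|g\|_\infty$, which gives (1).

## 4. Proof of the upper bound

Subtracting a constant, we may assume $F\le0$. If $E$ is compact, then $U=0$ has the properties listed in (T), because $0\le\rho^\theta(0)\le b$. So $U$ is available in both cases.

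### Step 1. A moment bound

Choose $a\in\mathbb R$ so that $w(x):=U(x)-\rho^{\pi(x)}(U)+a\ge0$ for all $x$. This function is finite because $\rho^{\pi(x)}(U)\ge0$. To obtain a Borel minorant, let $C_k$ be the closure of $\{w\le k\}$, which is compact, and put
$$
W=\sum_{k\ge1}\mathbf 1_{E\setminus C_k}.
$$
Then $0\le W\le w$, and $W\ge k$ off $C_k$. In particular, any set of probability measures on which $\lambda\mapsto\lambda W$ is bounded is tight.

Let $\mu\in\mathcal P(E^n)$ have finite cost. Append a step $X_{n+1}$ with $K_n=\pi(X_n)$, which costs nothing. By the definition of $\rho^{\pi(x)}$,
$$
W(x)+\lambda U\le U(x)+a+\beta(\lambda,\pi(x))\qquad\text{for all }x,\lambda.
$$
Taking $x=X_i$ and $\lambda=K_i$ gives
$$
\mathbb EW(X_i)+\mathbb EU(X_{i+1})\le\mathbb EU(X_i)+a+\mathbb E\beta(K_i,\pi(X_i)),\qquad1\le i\le n.
$$
Also $\mathbb EU(X_1)\le\rho^{\pi_0}(U)+\beta(K_0,\pi_0)<\infty$, so all these terms are finite by induction. Summing over $i$ and using $U\ge0$, we get
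$$
\mathbb E[L_nW]\le a+\frac{\rho^{\pi_0}(U)+\beta_n(\mu)}n.\tag{2}
$$

### Step 2. A deterministic inequality

*For every real $s>S$ and every $\varepsilon>0$ there is $\Lambda\in\mathbb N$ such that*
$$
F(\gamma_1)-J(\gamma)\le s+\varepsilon\,\gamma_1W+\Lambda D(\gamma_1,\gamma_2)\qquad\text{for all }\gamma\in\mathcal P(E^2).\tag{3}
$$

Suppose instead that for each $k$ some $\gamma^k$ violates (3) with $\Lambda=k$. The left side of (3) is at most $b$. Hence $\gamma^k_1W$ is bounded and $D(\gamma_1^k,\gamma_2^k)\to0$. By Prokhorov's theorem, $\gamma_1^k$ converges to some $\nu$ along a subsequence, and then $\gamma_2^k\to\nu$ too.

Along this subsequence both marginals are tight, so $\gamma^k$ is tight. It therefore has a limit point $\gamma$, and $\gamma_1=\gamma_2=\nu$. Since $F(\gamma_1^k)-J(\gamma^k)>s$, upper semicontinuity gives $F(\gamma_1)-J(\gamma)\ge s>S$. This contradicts the definition of $S$.

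### Step 3. Taking expectations

Let $\mu\in\mathcal P(E^n)$ satisfy $v:=\mathbb EF(L_n)-\beta_n(\mu)/n>-\infty$. With $K_n=\pi(X_n)$ as in Step 1, put
$$
\Gamma=\frac1n\sum_{i=1}^n\delta_{X_i}\otimes K_i.
$$
Then $\Gamma_1=L_n$ and $\Gamma_2=\frac1n\sum_{i=1}^n K_i$. Applying (1) to each $f_k$ gives $\mathbb ED(\Gamma_1,\Gamma_2)\le3/\sqrt n$.

Since $J$ is convex and $J(\delta_x\otimes\lambda)=\beta(\lambda,\pi(x))$, inequality (3) yields
$$
F(L_n)-\frac1n\sum_{i=1}^{n}\beta(K_i,\pi(X_i))\le F(\Gamma_1)-J(\Gamma)\le s+\varepsilon L_nW+\Lambda D(\Gamma_1,\Gamma_2).
$$
The left side has expectation $v+\beta(K_0,\pi_0)/n\ge v-b/n$. On the right we use (2), noting that $\beta_n(\mu)/n\le-v$ because $F\le0$. The result is
$$
(1+\varepsilon)v\le s+\varepsilon a+\frac{b+\varepsilon\rho^{\pi_0}(U)}n+\frac{3\Lambda}{\sqrt n}.
$$
The right side does not depend on $\mu$, so $(1+\varepsilon)\limsup_nV_n\le s+\varepsilon a$. Let $\varepsilon\downarrow0$ and then $s\downarrow S$. ∎

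## 5. Proof of the lower bound

Fix $\tau\in\mathcal P(E^2)$ with $\tau_1=\tau_2=\nu$ and $J(\tau)<\infty$. It suffices to prove that $\liminf_nV_n\ge F(\nu)-J(\tau)$.

For $t\in(0,1)$, put
$$
\gamma=(1-t)\tau+t\,\mu^*\otimes\pi,\qquad\eta=(1-t)\nu+t\mu^*.
$$
Both marginals of $\gamma$ equal $\eta$, so $\gamma=\eta\otimes p$ for a kernel $p$ with $\eta p=\eta$. Let $c(x)=\beta(p(x),\pi(x))$. Since $J$ is convex and $J(\mu^*\otimes\pi)=0$,
$$
\eta c=J(\gamma)\le(1-t)J(\tau).\tag{4}
$$
As $c\ge-b$, it follows that $c\in L^1(\eta)$.

### Step 1. Null sets

*If $\sigma$ is a nonzero finite measure with $\sigma\pi=\sigma$, then*
$$
\pi_0\pi^l\ll\sigma\qquad\text{and}\qquad\eta\ll\sigma.\tag{5}
$$

Let $\sigma(A)=0$. By invariance, $y\mapsto\sum_{j\ge n_0}2^{-j}\pi^j(y,A)$ has $\sigma$-integral zero, so it vanishes at some $y$. By (M.1), $\pi^l(x,A)=0$ for every $x$. Thus $\lambda\pi^l\ll\sigma$ for every $\lambda\in\mathcal P(E)$, which includes the first claim.

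By (B.3), $p(x)\ll\pi(x)$ wherever $c(x)<\infty$, so $\eta=\eta p\ll\eta\pi$. Applying a kernel preserves absolute continuity. Hence $\eta\ll\eta\pi\ll\dots\ll\eta\pi^l\ll\sigma$.

### Step 2. Approximate solutions of Poisson's equation

*For every $f\in L^1(\eta)$ and $\delta>0$ we can write*
$$
f=\eta f+(g-pg)+r,\qquad g\text{ bounded Borel},\quad\eta|r|\le\delta.\tag{6}
$$

We first show that the constants and the functions $g-pg$, with $g$ bounded, span a dense subspace of $L^2(\eta)$. Let $u\in L^2(\eta)$ be orthogonal to all of them. By Jensen's inequality and invariance, $p$ is a contraction of $L^2(\eta)$. Approximating $u$ by bounded functions therefore gives $\langle u,u-pu\rangle=0$, and so
$$
\int(u(x)-u(y))^2\,\gamma(dx,dy)=2\langle u,u-pu\rangle=0.
$$
Since $\gamma\ge t\,\mu^*\otimes\pi$, we have $u(x)=u(y)$ for $\mu^*\otimes\pi$-a.e. $(x,y)$.

Let $A$ be one of the sets $\{u>0\}$ and $\{u\le0\}$, chosen so that $\mu^*(A)>0$. The restriction $\sigma$ of $\mu^*$ to $A$ is $\pi$-invariant, because for every Borel set $G$,
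$$
\sigma\pi(G)=(\mu^*\otimes\pi)(A\times G)=(\mu^*\otimes\pi)\big(E\times(A\cap G)\big)=\sigma(G).
$$
By (5), $\eta(A)=1$. Thus $u$ has one sign $\eta$-a.e. As $\eta u=0$, we conclude that $u=0$.

The subspace is therefore dense in $L^2(\eta)$, and hence in $L^1(\eta)$. Choose a constant $\alpha$ and a bounded $g$ with $\eta|f-\alpha-(g-pg)|\le\delta/2$. Since $\eta(g-pg)=0$, we have $|\alpha-\eta f|\le\delta/2$, and (6) follows.

### Step 3. The controlled process

By (5), $\pi_0\pi^l\ll\mu^*\ll\eta$. Let $h:E\to[0,\infty)$ be a Borel density of $\pi_0\pi^l$ with respect to $\eta$, and fix $M>0$.

Start with $X_1\sim\pi_0$ and make $l$ transitions with $\pi$. If the event
$$
B=\{h(X_{l+1})\le M\}
$$
occurs, make all later transitions with $p$. Otherwise continue with $\pi$ forever. Let $\mu_n$ be the law of $(X_1,\dots,X_n)$.

We have $\mathbb P(B,\,X_{l+1}\in\cdot\,)=h\mathbf 1_{\{h\le M\}}\,\eta\le M\eta$. Since $\eta p=\eta$, it follows that
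$$
\mathbb P(B,\,X_i\in\cdot\,)\le M\eta\qquad\text{for all }i>l.\tag{7}
$$

Let $f\in L^1(\eta)$ and decompose it as in (6). On $B$ we have $pg(X_i)=K_ig$ for $i>l$. Applying (1) to $g$ and (7) to $r$ gives, for $n>l$,
$$
\mathbb E\Big[\mathbf 1_B\,\Big|\frac1n\sum_{i=l+1}^nf(X_i)-\eta f\Big|\Big]\le\frac{l\,|\eta f|}n+\frac{3\|g\|_\infty}{\sqrt n}+M\delta.\tag{8}
$$
Since $\delta$ is arbitrary, the left side tends to $0$ as $n\to\infty$. We use this twice.

*The cost.* The initial law and the transitions made with $\pi$ cost nothing. So (8) with $f=c$ gives
$$
\frac{\beta_n(\mu_n)}n=\frac1n\sum_{i=l+1}^{n-1}\mathbb E[\mathbf 1_B\,c(X_i)]\longrightarrow\mathbb P(B)\,\eta c.
$$

*The reward.* Take $f=f_k$ in (8). The first $l$ points contribute at most $l/n$ to $|L_nf_k|$, so $\mathbb E[\mathbf 1_B|L_nf_k-\eta f_k|]\to0$. Dominated convergence for the series defining $D$ gives $\mathbb E[\mathbf 1_BD(L_n,\eta)]\to0$. Thus $L_n\to\eta$ in probability on $B$. As $F$ is bounded and lower semicontinuous,
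$$
\liminf_n\mathbb EF(L_n)\ge\mathbb P(B)F(\eta)-\mathbb P(B^c)\|F\|_\infty.
$$

Using $\mu_n$ in the supremum that defines $V_n$, we obtain
$$
\liminf_nV_n\ge\mathbb P(B)\big(F(\eta)-\eta c\big)-\mathbb P(B^c)\|F\|_\infty.
$$
Let $M\to\infty$, so that $\mathbb P(B)\to1$. By (4),
$$
\liminf_nV_n\ge F\big((1-t)\nu+t\mu^*\big)-(1-t)J(\tau).
$$
Finally let $t\downarrow0$. Lower semicontinuity of $F$ gives $\liminf_nV_n\ge F(\nu)-J(\tau)$. ∎
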